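\documentclass[11pt]{article}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\paramproblem}[3]{\medskip\noindent #1\\
\textbf{Given:} #2\\
\textbf{Question:} #3\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}{\textsf{W}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cmor}{\textsc{Colored Path-Con}}
\newcommand{\bcmor}{\textsc{Bounded-length Colored Path-Con}}
\newcommand{\gcmor}{\textsc{Connected Obstacle Removal}}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}

\title{Which way around the obstacles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

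\begin{document}
\maketitle

\begin{abstract}
Can one travel between two points of the plane while meeting at most $k$ of a given collection of connected obstacles? In graph terms, each vertex of a planar graph carries a set of colors, each color induces a connected subgraph, and we seek an $s$-$t$ path with at most $k$ colors. Eiben and Kanj proved that this problem is fixed-parameter tractable (\FPT) parameterized by $k$ and the treewidth, and also by $k$ and the length of the path. Later work removed the treewidth, most simply by a topological reduction to \oct.

We give a short direct proof, with running time $\Oh^*(3^k)$ for every treewidth. It rests on one observation: if we move a given path across a set of faces, then there are at most two ways to move it off any one color. Once we guess what happens to the colors of the given path, what remains is a minimum cut problem. The proof uses only the Jordan curve theorem and maximum flows. We then deduce the theorem on paths of bounded length by a short reduction.
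\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is \gcmor: decide whether two given points in the plane can be joined by a curve that meets at most $k$ members of a given family of connected obstacles. Take one vertex for each region of the arrangement, join neighboring regions, and record at each vertex the obstacles that cover it. This leads to the following graph problem~\cite{ek}:

\paramproblem{\cmor}{A planar graph $G$ with terminals $s,t$; a map $\chi$ assigning to each vertex a subset of a color set $C$, such that the vertices carrying any one color induce a connected subgraph; and an integer $k\ge 0$}{Is there an $s$-$t$ path that is \emph{$k$-valid}, meaning that its vertices carry at most $k$ colors in total?}

The main theorem of Eiben and Kanj~\cite[Theorem~5.12]{ek} states that one can find such a path, or decide that there is none, in time $\Oh^*(f(k)^{6\omega^2})$. Here $\omega$ is the treewidth of $G$, and $f(k)=\Oh(c^{k^2}k^{2k^2+k})$ for a constant $c$. Our purpose is to give a simpler proof of this theorem, and of its companion for paths of bounded length.

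\subsection{Related Work}
\label{subsec:related}

Kumar, Lai and Arora~\cite{kla} introduced the problem for sensor networks, and solved it by disjoint paths when the barriers run from one side of a strip to the other. Korman \emph{et al.}~\cite{korman} gave \FPT{} algorithms for unit disks and for certain fat regions. Eiben and Kanj~\cite{ek} showed that \cmor{} is \textsf{NP}-hard, and that it becomes \W[SAT]-hard without either planarity or the connectivity of the colors. Their algorithm is a dynamic program over a tree decomposition, whose tables are bounded through a series of topological lemmas and two inductions. They develop both the lemmas and the dynamic program a second time to handle a length bound.

Eiben and Lokshtanov~\cite{el} removed the dependence on $\omega$, obtaining time $k^{\Oh(k^3)}n^{\Oh(1)}$ by means of representative families and sunflowers. The closest work to ours, and the simplest earlier proof that we know, is that of Kumar, Lokshtanov, Saurabh, Suri and Xue~\cite{klssx}. They label the intersection graph of the obstacles with parities of crossings with a reference curve, and prove that a set of obstacles separates $s$ from $t$ exactly when it spans an odd cycle. The \oct{} algorithm of~\cite{lp} then gives time $\Oh^*(2.3146^k)$.

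The general tools that we use are all known. Writing a path as a fixed path plus the boundary of a set of faces is classical cycle--cut duality. Borradaile, Maxwell and Nayyeri~\cite{bmn} used it in higher dimensions to obtain \FPT{} algorithms for minimum bounded chains, where the cost is the number of simplices. Iterative compression, with a three-way guess followed by a minimum cut, comes from the \oct{} algorithm of Reed, Smith and Vetta~\cite{rsv} and its simplification in~\cite{lss}. Computing a hypergraph cut in the incidence graph goes back to Lawler~\cite{lawler}, and color coding is due to Alon, Yuster and Zwick~\cite{ayz}.

\subsection{Our Results and Techniques}
\label{subsec:results}

We give a complete proof of the following statement:
\begin{itemize}
\item[(i)] \cmor{} can be solved in time $\Oh^*(3^k)$, whatever the treewidth of $G$ (Theorem~\ref{thm:main}).
\end{itemize}
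This contains the main theorem of~\cite{ek}, including its running time. The bound of~\cite{klssx} is better, so the contribution in (i) is the proof. It consists of Lemmas~\ref{lem:paths}, \ref{lem:bypass} and~\ref{lem:compress}, followed by a loop over the colors.

The proof in~\cite{klssx} has two substantial parts, and we need neither as a separate step. The first part characterizes the sets of obstacles that \emph{block} all paths. It extracts a closed curve from the boundary of their union, reroutes it through reference points, and turns its crossings into an odd cycle of an auxiliary graph. We describe the paths themselves, and for this it is enough to know that a cycle bounds the faces inside it. The second part is an algorithm for \oct, which needs its own proof. Parity also underlies our argument, but we take the \emph{current solution} as the reference path. Every color missing from that path then imposes the same plain condition: move across all of its faces or across none. Minimizing the number of violations of such conditions is already a minimum cut problem, so no labeled graph, odd cycle or bipartization argument is needed.

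Our second result concerns paths of length at most $\ell$:
\begin{itemize}
\item[(ii)] \bcmor{} can be solved in time $\Oh^*(2^{\Oh(k\ell+\ell\log\ell)})$ (Theorem~\ref{thm:length}).
\end{itemize}
This reproves~\cite[Theorem~6.15]{ek} and improves its bound, which is $\Oh^*(f(k,\ell)^{37\ell^2})$ with $f(k,\ell)=\Oh(c^{\ell k}k^k\ell^{3\ell k})$. The proof encodes length by additional colors and uses (i) as a black box.

\section{Preliminaries}
\label{sec:prelim}

Standard notions for graphs are as in~\cite{diestel}. The symbol $\sd$ denotes symmetric difference, and $\Oh^*$ hides factors polynomial in the input size.

\paragraph{Plane Graphs.}
Each edge of a plane graph has a face on either hand. We call these faces its two \emph{sides}; they coincide for a bridge. We use the Jordan curve theorem in the following form~\cite[Chapter~4]{diestel}: given a cycle, each face lies inside or outside it, and an edge belongs to the cycle if and only if exactly one of its sides lies inside.

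\paragraph{Minimum Cuts.}
Let $S,T,D$ be pairwise disjoint vertex sets of a graph $N$, such that $N-D$ has no $S$-$T$ path. A smallest set $Z\subseteq D$ such that $N-Z$ has no $S$-$T$ path can be found in polynomial time. This is one maximum flow computation~\cite{ff}, with capacity $1$ on the vertices of $D$ and infinite capacity elsewhere.

\paragraph{Colored Paths.}
If $s=t$, or if $s$ and $t$ lie in different components, the problem is trivial. Otherwise we discard the components that do not contain $s$, and then the unused colors. A plane embedding can be computed in polynomial time, so we may work under the following assumption.

\begin{assumption}
\label{ass:basic}
$G$ is a connected plane graph, $s\ne t$, and every color appears on some vertex.
\end{assumption}

We identify an $s$-$t$ path with its set of edges. For an edge set $J$, let $\chi(J)$ be the set of colors carried by the endpoints of the edges in $J$. Thus an $s$-$t$ path $P$ is $k$-valid exactly when $|\chi(P)|\le k$.

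\section{Structural Results}
\label{sec:structural}

Throughout this section, $P$ is a fixed $s$-$t$ path and $F$ is the set of faces of $G$. The plan is to obtain every other path by moving $P$ across a set of faces, and then to determine which sets of faces move it off a given color.

For $X\subseteq F$, let $\partial X$ be the set of edges with exactly one side in $X$. Note that $\partial(X\sd Y)=\partial X\sd\partial Y$. The first lemma is classical.

\begin{lemma}
\label{lem:paths}
For every $X\subseteq F$, the edge set $P\sd\partial X$ contains an $s$-$t$ path. Conversely, every $s$-$t$ path equals $P\sd\partial X$ for some $X\subseteq F$.
\end{lemma}

\begin{proof}
Go once around a vertex, crossing each incident edge. We enter or leave $X$ exactly at the edges of $\partial X$, and we end in the face where we began. Hence all degrees in $\partial X$ are even. So $s$ and $t$ are the only vertices of odd degree in $P\sd\partial X$, and they must lie in the same component of it.

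If $Q$ is an $s$-$t$ path, then all degrees in $P\sd Q$ are even, so $P\sd Q$ is an edge-disjoint union of cycles. Each of these cycles is $\partial$ of the set of faces inside it. The symmetric difference $X$ of these sets of faces satisfies $\partial X=P\sd Q$.
\end{proof}

\begin{definition}
\label{def:bypass}
For a color $c$, let $E_c$ be the set of edges with at least one endpoint carrying $c$, and let $F_c$ be the set of sides of these edges. A \emph{bypass} of $c$ is a set $A\subseteq F_c$ such that $\partial A\cap E_c=P\cap E_c$.
\end{definition}

For example, suppose that $c$ appears only on one internal vertex of $P$, and that the faces around this vertex are distinct. The faces around it on the left of $P$ form one bypass, and those on the right form another. The next lemma shows that there are never more than two. It is the only place where the connectivity of the colors is used.

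\begin{lemma}
\label{lem:bypass}
Let $c$ be a color.
\begin{itemize}
\item[(i)] For $X\subseteq F$, we have $c\notin\chi(P\sd\partial X)$ if and only if $X\cap F_c$ is a bypass of $c$.
\item[(ii)] There are at most two bypasses of $c$, and they can be listed in polynomial time.
\item[(iii)] If $c\notin\chi(P)$, then the bypasses of $c$ are $\emptyset$ and $F_c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $P\sd\partial X$ misses $c$ exactly when it contains no edge of $E_c$, that is, when $\partial X\cap E_c=P\cap E_c$. Both sides of every edge of $E_c$ lie in $F_c$, so replacing $X$ with $X\cap F_c$ does not affect this condition.

(ii) Form a multigraph $H_c$ on $F_c$ by joining the two sides of each edge of $E_c$. The faces around a vertex carrying $c$ form a closed walk in $H_c$. These walks cover $F_c$, and the walks of two adjacent vertices share a face. Since the vertices carrying $c$ induce a connected subgraph of $G$, it follows that $H_c$ is connected.

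A set $A\subseteq F_c$ is a bypass exactly when membership in $A$ changes across the edges of $E_c\cap P$ and stays the same across the edges of $E_c\setminus P$. So the membership of one face determines all of $A$. We try both possibilities, propagate each along a spanning tree of $H_c$, and test the result.

(iii) Here $P\cap E_c=\emptyset$, so $\emptyset$ and $F_c$ are bypasses. They are distinct by Assumption~\ref{ass:basic}, and by (ii) there are no others.
\end{proof}

\section{The Algorithm}
\label{sec:algo}

We first show how to pass from any path with few colors to an optimal one.

\begin{lemma}
\label{lem:compress}
Given an $s$-$t$ path $P$ with $|\chi(P)|=p$, we can find an $s$-$t$ path with the minimum number of colors in time $\Oh^*(3^p)$.
\end{lemma}

\begin{proof}
Let $D=C\setminus\chi(P)$. Let $N$ be the bipartite graph on $F\cup D$ in which each color $c\in D$ is adjacent to the faces in $F_c$.

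For each $c\in\chi(P)$, we guess either that $c$ is \emph{kept}, or a bypass $A_c$ of $c$. By Lemma~\ref{lem:bypass}(ii), there are at most $3^p$ combinations. For each one, let $K$ be the set of kept colors, and put
\[
S=\bigcup_{c\in\chi(P)\setminus K}A_c,
\qquad
T=\bigcup_{c\in\chi(P)\setminus K}(F_c\setminus A_c).
\]
Discard the guess if $S\cap T\ne\emptyset$. Otherwise, compute a smallest $Z\subseteq D$ such that $N-Z$ has no $S$-$T$ path; this is possible because $N-D$ has no edges. Let $X$ be the set of faces reachable from $S$ in $N-Z$. By Lemma~\ref{lem:paths}, we can pick an $s$-$t$ path contained in $P\sd\partial X$. Among the paths picked, we output one with the fewest colors.

\emph{The path picked for a guess has at most $|K|+|Z|$ colors.} We have $S\subseteq X$ and $T\cap X=\emptyset$, so $X\cap F_c=A_c$ for every $c\in\chi(P)\setminus K$. For $c\in D\setminus Z$, the faces of $F_c$ lie in a single component of $N-Z$, so $X\cap F_c$ is $\emptyset$ or $F_c$. In both cases $X\cap F_c$ is a bypass of $c$. Hence $\chi(P\sd\partial X)\subseteq K\cup Z$ by Lemma~\ref{lem:bypass}.

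\emph{For every $s$-$t$ path $Q$, some guess has $|K|+|Z|\le|\chi(Q)|$.} Write $Q=P\sd\partial Y$, using Lemma~\ref{lem:paths}. By Lemma~\ref{lem:bypass}(i), $Y\cap F_c$ is a bypass of every color $c\notin\chi(Q)$. Consider the guess with $K=\chi(P)\cap\chi(Q)$ and $A_c=Y\cap F_c$ for $c\in\chi(P)\setminus K$. Then $S\subseteq Y$ and $T\subseteq F\setminus Y$, so this guess is not discarded. By Lemma~\ref{lem:bypass}(iii), each color in $D\setminus\chi(Q)$ has all or none of its neighbors in $Y$. Deleting $D\cap\chi(Q)$ from $N$ therefore separates $Y$ from $F\setminus Y$, and hence $S$ from $T$. Thus $|Z|\le|D\cap\chi(Q)|=|\chi(Q)|-|K|$.

Together, these two statements show that the output is optimal.
\end{proof}

A starting path is obtained by introducing the colors one at a time.

\begin{theorem}
\label{thm:main}
Given an instance of \cmor, we can find a $k$-valid $s$-$t$ path, or correctly report that there is none, in time $\Oh^*(3^k)$. In particular, \cmor{} is \FPT{} parameterized by $k$ and the treewidth of $G$.
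\end{theorem}

\begin{proof}
Let $C=\{c_1,\dots,c_m\}$, and put $\chi_i(v)=\chi(v)\cap\{c_1,\dots,c_i\}$. Every color of $\chi_i$ still induces a connected subgraph. Any $s$-$t$ path $P_0$ is $k$-valid for $\chi_0$.

Suppose that $P_{i-1}$ is $k$-valid for $\chi_{i-1}$. Then $|\chi_i(P_{i-1})|\le k+1$, so Lemma~\ref{lem:compress} finds an $s$-$t$ path $P_i$ minimizing $|\chi_i(P_i)|$ in time $\Oh^*(3^{k+1})$. If this minimum exceeds $k$, then no path is $k$-valid for $\chi_i$, and hence none is for $\chi$; we report this and stop. If we never stop, we output $P_m$. In total, we compute at most $3^{k+1}|C|$ minimum cuts.
\end{proof}

\section{Extensions and Applications}
\label{sec:extension}

We now add a bound on the number of edges of the path:

\paramproblem{\bcmor}{An instance of \cmor{} and an integer $\ell\ge0$}{Is there a $k$-valid $s$-$t$ path with at most $\ell$ edges?}

This problem is \W[1]-hard for either of the parameters $k$ and $\ell$ alone~\cite[Theorems~6.1 and~6.2]{ek}. We keep Assumption~\ref{ass:basic}. We may also assume that $k\le|C|$ and $2\le\ell<|V(G)|$, since larger bounds impose no further restriction and the case $\ell\le1$ is trivial.

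\subsection{Extended Structural Results}

The idea is to charge $k+1$ new colors for each unit of length. By itself, this would let a short path spend its savings on original colors. We prevent that by making every path pay for at least $\ell$ units.

\begin{definition}
\label{def:layering}
A \emph{layering} is a map $\lambda:V(G)\to\{0,\dots,\ell\}$ with $\lambda(s)=0$ and $\lambda(t)=\ell$. It gives each edge $uv$ the weight $w(uv)=\max\{1,|\lambda(u)-\lambda(v)|\}$. The instance $I_\lambda$ is obtained by subdividing each edge $uv$ with a new vertex. This vertex carries the colors in $\chi(u)\cap\chi(v)$, together with $(k+1)w(uv)$ new colors that appear nowhere else. The budget of $I_\lambda$ is $k'=(k+1)\ell+k$.
\end{definition}

Subdivision preserves planarity. Each old color remains connected, and each new color occupies a single vertex. So $I_\lambda$ is an instance of \cmor, and it has polynomial size. Its $s$-$t$ paths are the subdivisions of the $s$-$t$ paths $Q$ of $G$. The subdivision of $Q$ has exactly
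\[
(k+1)\,w(Q)+|\chi(Q)|
\]
colors, where $w(Q)$ is the total weight of the edges of $Q$.

\begin{lemma}
\label{lem:layering}
Let $\lambda$ be a layering and $Q$ an $s$-$t$ path of $G$. If the subdivision of $Q$ is $k'$-valid in $I_\lambda$, then $Q$ is $k$-valid and has at most $\ell$ edges. Conversely, if $Q$ is $k$-valid and $\lambda$ is strictly increasing along $Q$, then the subdivision of $Q$ is $k'$-valid.
\end{lemma}

\begin{proof}
We always have $w(Q)\ge\lambda(t)-\lambda(s)=\ell$. Since $k'<(k+1)(\ell+1)$, the subdivision is $k'$-valid if and only if $w(Q)=\ell$ and $|\chi(Q)|\le k$. Each edge weighs at least $1$, which gives the first claim. If $\lambda$ is strictly increasing along $Q$, then the weights telescope to $w(Q)=\ell$, which gives the second.
\end{proof}

\subsection{The Extended Algorithm}

To find a suitable layering we use perfect hash families~\cite{ayz,nss}: for a set $U$ and $1\le r\le|U|$, one can construct in time $2^{\Oh(r)}|U|^{\Oh(1)}$ a family of maps $U\to\{1,\dots,r\}$ such that every subset of $U$ of size at most $r$ is mapped injectively by some member.

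\begin{theorem}
\label{thm:length}
Given an instance of \bcmor, we can find a $k$-valid $s$-$t$ path with at most $\ell$ edges, or correctly report that there is none, in time $\Oh^*(2^{\Oh(k\ell+\ell\log\ell)})$.
\end{theorem}

\begin{proof}
Construct the family above for $U=V(G)\setminus\{s,t\}$ and $r=\ell-1$. For each member $h$ and each permutation $\pi$ of $\{1,\dots,\ell-1\}$, let $\lambda$ be the layering that agrees with $\pi\circ h$ on $U$, and apply Theorem~\ref{thm:main} to $I_\lambda$. By Lemma~\ref{lem:layering}, any path found yields a solution.

Conversely, a solution $Q$ has at most $\ell-1$ internal vertices. Some $h$ is injective on them, and then some $\pi$ makes $\lambda$ strictly increasing along $Q$. By Lemma~\ref{lem:layering}, the algorithm finds a path for this $\lambda$. The running time is $\Oh^*(2^{\Oh(\ell)}\cdot\ell!\cdot3^{(k+1)\ell+k})$.
\end{proof}

\subsection{Applications}

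As in~\cite{ek}, suppose that the regions formed by the obstacles can be computed in polynomial time. Applying Theorem~\ref{thm:main} to the graph of these regions gives the following.

\begin{corollary}
\label{cor:geometric}
\gcmor{} can be solved in time $\Oh^*(3^k)$.
\end{corollary}

No condition is placed on the shapes of the obstacles or on how they overlap. The corollary therefore covers the geometric applications in~\cite{ek}: unit disks, fat regions of similar size with bounded overlap, and convex obstacles that each meet few others.

\end{document}
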